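# The maximum density droplet of a large quantum dot with all Landau levels included

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for large $N$, the range of magnetic fields in which the exact ground state of $N$ electrons in a parabolic dot is the maximum density droplet. The Coulomb interaction, the spin, and all Landau levels are retained. We prove that Landau level mixing changes the edge reconstruction field by a relative amount $O(N^{-1/2})$, find the spin polarization field, and obtain the asymptotically sharp condition under which the window between them closes.

---

A quantum dot in a magnetic field can form a compact spin polarized state, the maximum density droplet (MDD) [1], between a polarization field $B_I$ and a reconstruction field $B_r$ [2,3]. Hartree-Fock theory [4] overestimates this window. Ahn, Oh, and Chang [5] multiplied exact lowest Landau level (LLL) states by a Gaussian Jastrow factor. For $N=7$ they found that correlations within the LLL and Landau level mixing each remove about 0.5 T from the window. Later work used quantum Monte Carlo methods for small dots [6] and density functional theory for larger ones [7,8]. Ferconi and Vignale [7] predicted that the window closes at a critical $N$ which mixing strongly reduces. All these treatments of mixing are approximate. The rigorous theory of Lieb, Solovej, and Yngvason [9] gives the leading energy and density of a large dot, but not its quantum numbers.

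In this paper, we determine the window for the full Hamiltonian at large $N$. We use effective atomic units, with confinement frequency $\omega_0$, cyclotron frequency $\omega_c$, and Zeeman splitting $g\omega_c$. A ground state is called the MDD if it has $S_z=N/2$ and angular momentum $L_0=N(N-1)/2$. For $0<g<1$ we prove that the window extends from

$$\omega_c=\omega_0\sqrt{N/g}\,\big[1+O(1/\ln N)\big]\quad\text{to}\quad \omega_c=(\omega_0^2/\alpha_N)^{2/3}\big[1+O(N^{-1/2})\big],$$

and that the MDD occurs at no other field. Here $\alpha_N$ is the critical ratio of confinement to Coulomb energy in the polarized LLL problem. The window closes at $\omega_0\simeq\sqrt N\ln^2N/(8\pi^2g^{3/2})$. The precise statements are Eqs. (22)–(25). The difficulty is that mixing affects every electron, while competing edge states are separated by a vanishing energy. We therefore bound the *difference* of mixing energies by the excess angular momentum.

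We measure energy in units of $\Omega=(\omega_c^2+4\omega_0^2)^{1/2}$ and length in units of $\Omega^{-1/2}$. In terms of the Fock-Darwin orbitals $|n,m\rangle$, the Hamiltonian is, up to a constant,

$$H=K+\gamma L+\zeta N_\downarrow+\lambda V, \tag{1}$$

where $K=\sum n_i$, $L=\sum(m_i-n_i)$, $V=\sum_{i<j}v_{ij}$, $v_{ij}=1/r_{ij}$, and

$$\gamma=\frac{\Omega-\omega_c}{2\Omega},\qquad \zeta=g(1-2\gamma),\qquad \lambda=\Omega^{-1/2},\qquad \gamma(1-\gamma)=\omega_0^2\lambda^4. \tag{2}$$

Its lowest eigenvalue is $E$. We fix $g\in[0,1)$ and an arbitrary positive lower bound on $\omega_0$. The positive constants $c,C$, and those implied by $O(\cdot)$ and $\lesssim$, depend only on these two numbers. Throughout, $N$ is large, $\Lambda=\ln N$, and $N_e\le K$ counts the electrons outside the LLL.

Let $c_m$ annihilate $|0,m,\uparrow\rangle$, and let $\Phi_0$ be the determinant with $m=0,\dots,N-1$ filled. Its density, one-body density matrix, and Coulomb energy are $\rho_0$, $\Gamma_0$, and $V_0$. We write $f_m=c_m^\dagger c_m$, and $\delta f_m$ for its deviation from the value in $\Phi_0$. With $d_m=c_m$ for $m\ge N$ and $d_m=c_m^\dagger$ for $m<N$, define

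$$M=\sum_m\kappa_m d_m^\dagger d_m,\quad \kappa_m=|m-N+\tfrac12|,\qquad \alpha_N=\sup_{L>L_0}\frac{V_0-\mathcal C(L,N)}{L-L_0}. \tag{3}$$

As in Ref. [5], $\mathcal C(L,N)$ is the lowest Coulomb energy of polarized LLL states with angular momentum $L$. On such states $M=L-L_0$.

We first need two facts about the LLL. Let $U_{mm'}$ and $X_{mm'}$ be the direct and exchange integrals, and $u_m=u_m^{(N)}=\sum_{m'<N}U_{mm'}$. An LLL state has density at most $1/\pi$, so the potential of at most $N$ LLL electrons is $O(\sqrt N)$. The first fact is that, uniformly in $m$,

$$u_m-u_{m+1}=\frac1{\pi\sqrt{2N}}\Big[\ln_+\frac{\sqrt N}{1+|\sqrt m-\sqrt N|}+O(1)\Big], \tag{4}$$

where $\ln_+=\max(\ln,0)$. Indeed, $\rho_0$ is an average of uniform discs of density $1/2\pi$ and radius $R$, with $R^2/2$ gamma distributed with shape $N$. Integration by parts expresses $u_m-u_{m+1}$ as the average of the radial field divided by $r$, with $r^2/2$ independently gamma distributed with shape $m+2$. For a disc this ratio is

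$$\frac{R}{2\pi r}\int_{-\pi}^{\pi}\frac{\cos\theta\,d\theta}{\sqrt{(r-R)^2+4rR\sin^2(\theta/2)}}=\frac1{\pi R}\Big[\ln_+\frac R{|r-R|}+O(1)\Big].$$

The variables $r,R$ have uniformly bounded probability densities and lie within $O(1)$ of $\sqrt{2m},\sqrt{2N}$ in mean square. In the same sense, this logarithm and that in Eq. (4) differ by $O(1)$, and $1/R=1/\sqrt{2N}+O(1/N)$. Equation (4) follows.

The second fact is that, for at most $N$ spin-up LLL electrons,

$$V-V_0\ \ge\ \sum_m u_m\,\delta f_m-CM/\sqrt N. \tag{5}$$

Use $1/|\mathbf r-\mathbf r'|=\sum_k\int_0^\infty dq\,J_k(qr)J_k(qr')e^{ik(\theta-\theta')}$, and let $\varrho_k(q)$ be the corresponding projected density mode that lowers $L$ by $k$. Commuting the lowering modes to the right gives

$$V=\tfrac12\sum_{m,m'}U_{mm'}f_mf_{m'}-\sum_m x_mf_m+\sum_{k>0}\int_0^\infty dq\,\varrho_k^\dagger\varrho_k, \tag{6}$$

with $x_m=\sum_{j<m}X_{mj}+\frac12X_{mm}$. The last term is nonnegative and vanishes on $\Phi_0$, a familiar property of this state [10]. Since the matrix $U$ is positive semidefinite, $V-V_0\ge\sum(u_m-x_m)\delta f_m$.

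It remains to control $x_m$. A center-of-mass excitation leaves $V$ unchanged, so $\sum_{j<m}(U-X)_{m+1,j}=\sum_{j<m}(U-X)_{mj}$ [1]. With $t=q^2/2$, the Laguerre representations are

$$U_{mj}=\int_0^\infty dq\,e^{-2t}L_mL_j,\qquad X_{m,m+1}=\int_0^\infty dq\,e^{-2t}\frac{t(L_m^1)^2}{m+1}=\sum_{j\le m}(U_{mj}-U_{m+1,j}).$$

Together with $X_{mm}=U_{mm}$, these relations give

$$x_{m+1}-x_m=\frac12\int_0^\infty dq\,e^{-2t}\frac{t^2(L_m^1)^2}{(m+1)^2}\lesssim\frac1{m+1}.$$

Here we used $e^{-t}t(L_m^1)^2/(m+1)\le1$, this being a squared matrix element of a unitary displacement. Hence $|x_m-x_N|\lesssim\kappa_m/\sqrt N$. Since $x_N\sum\delta f_m\le0$, Eq. (5) follows.

Equations (4) and (5) bound $\alpha_N$ from above. For a lower bound, move one electron from $N-k$ to $N$, with $k=\lfloor\sqrt N\rfloor$. Because $\sum_{m'}X_{mm'}=\sqrt{\pi/2}$, this state has $\langle V\rangle-V_0\le u_N-u_{N-k}+\sqrt{\pi/2}$. Thus

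$$\alpha_N=\frac{\ln N+O(1)}{2\pi\sqrt{2N}}, \tag{7}$$

the behavior expected from mean-field theory [4,7].

We now include the higher Landau levels. For the moment we assume

$$N\gamma\le(1+g)/2,\qquad \lambda\sqrt N\,\Lambda\lesssim1. \tag{8}$$

We show later that every MDD ground state satisfies these conditions. The energy resolution we shall reach is

$$\Delta=\lambda^2\Lambda^2/\sqrt N.$$

We use a Schrieffer-Wolff transformation. Its leading order for Landau levels is well known [11], and its linked structure has been controlled for lattice systems [12]. Here we must allow for a singular interaction of long range.

For a set $I$ of $p$ electrons, let $K_I=\sum_{i\in I}n_i$, let $P_I$ project on $K_I=0$, and put $Q_I=1-P_I$ and $G_I=K_I^{-1}Q_I$. Define $\|f\|_s=\|(K_I+1)^{s/2}f\|$. The kinetic momentum satisfies $\boldsymbol\pi^2=2n+1$, so bounded functions with bounded gradient are bounded multipliers for $|s|\le1$. Choose a smooth, compactly supported $\chi$ with $\sum_{x\in\mathbb Z^2}\chi(\mathbf r-x)^2=1$. For $x=(x_1,\dots,x_p)$ set

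$$\chi_x=\prod_i\chi(\mathbf r_i-x_i),\qquad \tau(x)=\sum_{\text{trees on }I}\ \prod_{ij\in\text{tree}}(1+|x_i-x_j|)^{-2}.$$

We call $\sum_Iw_I$ *linked* if $|I|$ is bounded and, for each size of $I$, $w_I$ is a fixed permutation symmetric, spin independent, rotation invariant operator with

$$\|\chi_xw\chi_y\|_{1/2\to-1/2}\le C_a\,\tau(x)(1+|x-y|)^{-a}\quad\text{for every }a. \tag{9}$$

We call it *smoothing* if Eq. (9) holds in the norm $-1/2\to1/2$. Products are estimated by inserting $\sum_y\chi_y^2=1$ and using $\tau(y)\lesssim\tau(x)(1+|x-y|)^{2p}$. This gives three properties.

(i) If $\sum w_I$ is linked, then $\sum(GwP-PwG)_I$ is smoothing. Both $P_I$ and $G_I$ are contour integrals of $(K_I-z)^{-1}$ over $|z|=1/2$. Their blocks therefore decay exponentially in $|x-y|$ in the norm $-1\to1$, by the Combes-Thomas estimate [13]. This also shows that the sum is bounded on the form domain of $K$.

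(ii) If $S=\sum s_I$ is smoothing and $W$ is linked, then $[S,W]$ is linked. Only overlapping sets contribute, and the union of two overlapping trees contains a spanning tree. The blocks of $s_I$ stay bounded in the norms $\pm1/2$ when spectator electrons are added.

(iii) The operators $[S,V]$, $[N_e,V]$, and $\sum Q_Iv_IP_I=\sum Q_I[v_I,P_I]$ are linked, although $V$ is not. The inequality $1/r\lesssim|\mathbf p|$ [14] and the diamagnetic inequality show that $v$ is bounded from $1/2$ to $-1/2$. With $v_x=(1+|x_i-x_j|)^{-1}$, the norm of $(v-v_x)\chi_x$ is then $O(v_x^2)$. The claim follows from

$$\chi_x[s,v]\chi_y=\chi_xs(v-v_y)\chi_y-\chi_x(v-v_x)s\chi_y+(v_y-v_x)\chi_xs\chi_y,$$

since each term gains the factor $v_x^2$, up to powers of $1+|x-y|$. The same identity applies with a Landau level projector in place of $s$.

The Pauli principle limits the size of a linked operator. For $|I|=p$ and $A,B\in\{P,Q\}$,

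$$\Big|\sum_I\langle\Phi|A_Iw_IB_I|\Phi'\rangle\Big|\lesssim|\Phi|_A|\Phi'|_B, \tag{10}$$

where

$$|\Phi|_P^2=N\Lambda^{p-1}\|\Phi\|^2,\qquad |\Phi|_Q^2=\|K^{1/2}\Phi\|\,\|N_e^{1/2}(N_e+\Lambda)^{p-1}\Phi\|.$$

For a smoothing operator, $K$ may be replaced by $N_e$.

To prove this, it suffices by Eq. (9) and the Schwarz inequality to bound $\Sigma_s=\sum_{I,x}\tau(x)\|\chi_xA_I\Phi\|_s^2$ at $s=1/2$, or at $s=0$ in the smoothing case. This quadratic form changes $N_e$ by at most $p$, so we may take $N_e=j$. Also $\Sigma_{1/2}^2\le\Sigma_0\Sigma_1$. Trees with an edge longer than $N^p$ have weight below $N^{-2p}$ and can be summed trivially.

For the other trees, expand $A_I$ into products of one-electron projectors $P_i,Q_i$. Let $\tilde\chi$ be the indicator of the support of one factor of $\chi_x$. An LLL electron enters through $P\tilde\chi P$ or $P\boldsymbol\pi\tilde\chi\boldsymbol\pi P$. These positive operators have trace $O(1)$, and since fermion annihilators have norm one, the sum over that electron is bounded by the trace. The sum over its cell along a tree edge costs $O(\Lambda)$. Root the tree at an excited electron if there is one. With $b\ge1$ excited electrons, the contributions to $\Sigma_0$ and $\Sigma_1$ are at most $C\Lambda^{p-b}j^b\|\Phi\|^2$ and $C\Lambda^{p-b}j^{b-1}\langle K\rangle$. With none, the root contributes $N$ and the others $\Lambda^{p-1}$. This proves Eq. (10).

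We choose $S=\sum_{k=1}^4\lambda^kS_k$ recursively. The coefficient of $\lambda^k$ in $e^SHe^{-S}$ is $[S_k,K]+\sum_Iw_{k,I}$. Here $w_1=v$, and for $k\ge2$ the sum is linked, involves at most $k+1$ electrons per term, and depends only on $S_1,\dots,S_{k-1}$. Set $S_k=\sum(Gw_kP-Pw_kG)_I$, so that $[S_k,K]=-\sum(Qw_kP+Pw_kQ)_I$. Then $S$ is antihermitian and commutes with $L$ and $N_\downarrow$, and

$$e^SHe^{-S}=K+\gamma L+\zeta N_\downarrow+\sum_{k=1}^4\lambda^k\sum_I(Pw_kP+Qw_kQ)_I+\mathcal R. \tag{11}$$

By Taylor's formula, $\mathcal R$ is a finite sum of terms $\lambda^kY_k$ and averages of $\lambda^ke^{tS}Y_ke^{-tS}$ over $0\le t\le1$. Here $k\ge5$, and $Y_k$ is linked with $|I|\le k+1$.

Call a normalized state *weakly excited* if $\langle K\rangle\lesssim N$ and $\langle(N_e+\Lambda)^a\rangle\le C_a\Lambda^a$ for all $a$. The flow $e^{tS}$, $|t|\le1$, preserves this property. Indeed, Eq. (10), $N_e\le N$, and $\lambda^2N\Lambda\lesssim1$ give $|\langle[K,S]\rangle|\lesssim(N\langle K\rangle)^{1/2}$. They also bound the block of $S$ between $N_e=j$ and $j'$ by $C(j+\Lambda)$, and this block vanishes for $|j-j'|>5$. Gronwall's inequality then applies to $K$ and to each moment. In weakly excited states, Eq. (10) thus gives

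$$|\langle\mathcal R\rangle|\lesssim N(\lambda\Lambda)^5\lesssim\Delta. \tag{12}$$

The effective Hamiltonian for LLL electrons is

$$H_{\rm eff}=\gamma L+\zeta N_\downarrow+\lambda V+W,\qquad W=\sum_{k=2}^4\lambda^k\sum_I(Pw_kP)_I.$$

The central estimate is that, for $N$ electrons in the LLL,

$$\pm\big(W-\langle\Phi_0|W|\Phi_0\rangle\big)\ \lesssim\ \Delta M+\lambda^2\Lambda^2N_\downarrow. \tag{13}$$

Relative bounds of this type underlie stability proofs for gapped systems [15]. The edge has no gap that survives at large $N$, and we use its chirality instead.

It suffices to bound a linked $p$-electron term, less its value in $\Phi_0$, by $C\Lambda^{p-1}(M/\sqrt N+N_\downarrow)$. Use coherent states $\langle m|z\rangle=e^{-|z|^2/2}z^m/\sqrt{m!}$, which satisfy $|\langle m|z\rangle|^2\lesssim(m+1)^{-1/2}$. With measure $d^2z/\pi$ and spin labels suppressed, the term is

$$\int w(z,z')\,c^\dagger(z_1)\cdots c^\dagger(z_p)\,c(z_p')\cdots c(z_1'),$$

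where $|w(z,z')|\le C_a\tau(z)(1+|z-z'|)^{-a}$. Discard the region where two of the $z_i$ are more than $N^{2p}$ apart. This costs $O(N^{-3p})$ in norm, which is harmless because $\Phi_0$ remains an eigenvector and $M+N_\downarrow\ge1$ on its complement. The integral of $|w|(1+|z-z'|)$ over all variables but one is now $O(\Lambda^{p-1})$.

A monomial with a down spin is bounded by $\|c_\downarrow(z_i)\Phi\|\,\|c_\downarrow(z_i')\Phi\|$, so such monomials contribute $O(\Lambda^{p-1}N_\downarrow)$. The spin-up part commutes with $M$. We evaluate it in an eigenstate $\Phi$ of $M$, after Wick ordering with respect to $\Phi_0$. The contractions $\langle z'|\Gamma_0|z\rangle$ have modulus at most one.

Consider first an ordered term with at least four operators $d,d^\dagger$. Let $2^j$ and $2^{j'}$ be the largest dyadic scales of $\kappa_m$ among its annihilators and its creators. All $\kappa_m$ are positive and $M$ is conserved. Hence both kinds of operator must occur, and $|j-j'|\le C$.

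Decompose the term according to $j,j'$ and to the first operator of each kind that attains its scale. Let these two operators act on the ket and the bra. Every other operator is restricted to $\kappa_m\lesssim2^j$, so its squared norm is at most $C\min(1,2^j/\sqrt N)$. There are at least two such operators. The Schwarz inequality and completeness of the coherent states therefore bound the term by

$$C\Lambda^{p-1}\sum_j\frac{2^j}{\sqrt N}\sum_{2^{j-1}\le\kappa_m<2^j}\langle d_m^\dagger d_m\rangle\lesssim\Lambda^{p-1}\frac{\langle M\rangle}{\sqrt N}. \tag{14}$$

By rotation invariance, the quadratic terms have the form $\sum e_m\delta f_m$. Here $e_m$ is a sum of integrals of $w$, $p-1$ contractions, and a factor $\langle m|z_i\rangle\langle z_l'|m\rangle$. Thus $|e_m|\lesssim\Lambda^{p-1}$. If $\hat b$ is the lowering operator for $m$, then $[\Gamma_0,\hat b]=\sqrt N|N-1\rangle\langle N|$, and

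$$(z-z')\langle z'|\Gamma_0|z\rangle=\langle z'|[\Gamma_0,\hat b]|z\rangle+\langle z'|(\hat b-z')\Gamma_0|z\rangle=O(1).$$

The points $z_i$ and $z_l'$ are joined by a chain of pairs $(z_k,z_k')$ and contractions. An extra factor $|z_i-z_l'|$ therefore leaves the integral bound unchanged. Replacing $m$ by $m+1$ multiplies the integrand by $z_i\bar z_l'/(m+1)$. Under the weight $|\langle m|z\rangle|^2$, both the mean and the variance of $|z|^2$ equal $m+1$. The Schwarz inequality gives

$$|e_{m+1}-e_m|\lesssim\frac{\Lambda^{p-1}}{\sqrt{m+1}},\qquad |e_m-e_N|\lesssim\Lambda^{p-1}\frac{\kappa_m}{\sqrt N}. \tag{15}$$

Since $\sum\delta f_m=-N_\downarrow$, Eqs. (14) and (15) prove Eq. (13).

Next we show that $H_{\rm eff}$ governs the true ground state. Let $\mathcal E(N')$ be its lowest energy with $N'$ electrons, and let $\vartheta=[(1+g)/2]^{1/2}<1$. In a ground state with $N'<N$, some $z$ with $|z|^2\le N/\vartheta$ has $\langle c^\dagger(z)c(z)\rangle\le\vartheta$. Moreover,

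$$\big\|[H_{\rm eff},c^\dagger(z)]-\gamma|z|^2c^\dagger(z)\big\|\lesssim(\gamma+\lambda)\sqrt N+\lambda^2\Lambda^2=o(1).$$

The Coulomb part follows from the $O(\sqrt N)$ bound on the potential and the bounded $L^1$ norm of a coherent state. Adding an electron at $z$ therefore costs at most $\vartheta+o(1)$, and

$$\mathcal E(N-j)\ge\mathcal E(N)-\mu j,\qquad \mu=(1+\vartheta)/2<1. \tag{16}$$

The same holds with $W$ omitted, in which case $\mathcal E(N)\ge E$. Dropping $\sum(QvQ)_I\ge0$ from $H$, we obtain

$$H-E\ge(1-\gamma-\mu)K+\lambda\sum(QvP+PvQ)_I.$$

By Eq. (10), the element of $\lambda\sum(QvP)_I$ from $N_e=j$ to $j'=j+1$ or $j+2$ is at most $C(1+j/\Lambda)^{1/2}\|\Psi_j\|\,\|K^{1/2}\Psi_{j'}\|$, where $\Psi_j$ denotes the component of a state $\Psi$ with $N_e=j$. Hence

$$H-E\ge cK-C. \tag{17}$$

Now let $\Psi$ be a ground state with definite $L$ and $N_\downarrow$, and let $F=\exp\min(N_e,N^{1/10})$. Then

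$$\langle F\Psi|H-E|F\Psi\rangle=-\frac\lambda2\sum_{j,j'}(F_j-F_{j'})^2\langle\Psi_j|V|\Psi_{j'}\rangle.$$

Only $0<|j-j'|\le2$ and $j\le N^{1/10}+2$ contribute, and there $(F_j-F_{j'})^2\lesssim F_jF_{j'}$. These matrix elements are controlled by the linked operator $[N_e,V]$. Its $PP$ part vanishes, its mixed parts are bounded as above, and its $QQ$ part contributes at most $C\lambda(j+\Lambda)K=o(1)K$. The right side is thus at most $\langle F^2(\epsilon K+C_\epsilon)\rangle$ for any fixed $\epsilon>0$. With Eq. (17), this gives $\langle F^2K\rangle\lesssim\langle F^2\rangle$. Since $K\ge N_e$, we conclude that $\langle F^2\rangle\lesssim1$ and $\langle K\rangle\lesssim1$. In particular, $\Psi$ and $e^S\Psi$ are weakly excited.

We evaluate Eq. (11) in $e^S\Psi$. The $QvQ$ term is nonnegative. The other $QQ$ terms are bounded by $o(1)\langle K\rangle+C\Delta$, as is seen by splitting Eq. (10) at $N_e=N^{1/10}$ and using the moments for the tail. If $\Phi$ is the LLL component of $e^S\Psi$, Eqs. (12) and (16) give

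$$E\ge\mathcal E(N)+\langle\Phi|H_{\rm eff}-\mathcal E(N)|\Phi\rangle+c\|K^{1/2}e^S\Psi\|^2-C\Delta.$$

Conversely, applying $e^{-S}$ to a ground state of $H_{\rm eff}$ gives $E\le\mathcal E(N)+C\Delta$. Therefore

$$\|e^S\Psi-\Phi\|^2\lesssim\Delta,\qquad \langle\Phi|H_{\rm eff}-\mathcal E(N)|\Phi\rangle\lesssim\Delta. \tag{18}$$

The states $\Phi$ and $\Psi$ have the same $L$ and $N_\downarrow$.

We now drop assumption (8) and show that it follows whenever some ground state $\Psi$ is the MDD. This excludes the MDD also where mixing is too strong for the preceding expansion. Such a state has $E=\gamma L_0+\langle K+\lambda V\rangle\ge\gamma L_0$. Compare it with the determinant in which the outer $k$ electrons of $\Phi_0$ are moved to the innermost spin-down orbitals. This gives

$$\gamma k(N-k)\le\zeta k+C\lambda N^{3/2}. \tag{19}$$

Taking $k=\lfloor N/2\rfloor$ yields $N\gamma\lesssim1+\lambda\sqrt N$. Since $\gamma\ge\omega_0^2\lambda^4$, we get $\lambda\lesssim N^{-1/6}$ and $\gamma\lesssim N^{-2/3}$.

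Let $\Gamma$ and $\rho$ be the one-body density matrix and density of $\Psi$. Put $T=N+\langle K\rangle$ and $D(\rho)=\frac12\iint\rho(\mathbf r)\rho(\mathbf r')/|\mathbf r-\mathbf r'|$, and let $h$ be the one-electron part of $H$. We use three known inequalities:

- the Lieb-Thirring bound $\int\rho^2\lesssim\mathrm{Tr}\,\boldsymbol\pi^2\Gamma$ for $0\le\Gamma\le1$ [16];
- the exchange-correlation bound $\langle V\rangle\ge D(\rho)-C\int\rho^{3/2}$ [9];
- Lieb's variational principle, $E\le\mathrm{Tr}\,h\Gamma'+\lambda D(\rho')$ for any $0\le\Gamma'\le1$ of trace $N$ and density $\rho'$ [17].

The first two give $\langle V\rangle\ge D(\rho)-CT$. Comparison with $\Phi_0$ gives $\langle K+\lambda V\rangle\lesssim\lambda N^{3/2}$, and hence $D(\rho)\lesssim N^{3/2}$.

Let $\Gamma'$ be the image of $\Gamma$ under the isometry $|n,m,\uparrow\rangle\mapsto|\lfloor n/2\rfloor,m,\sigma\rangle$, where $\sigma$ is up for even $n$ and down for odd $n$. Since $1-\gamma-\zeta\ge(1-g)/2$, this lowers the one-electron energy by at least $c\langle K\rangle$. Average $\Gamma'$ over magnetic translations with a Gaussian $\mathcal G$ of width $s=N^{0.32}$, at a cost $\gamma s^2N$. The variational principle and $D(\rho)\ge D(\mathcal G*\rho)$ give

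$$c\langle K\rangle\le\gamma s^2N+C\lambda T+\lambda\int\varphi\,(\rho'-\rho)+\lambda D\big(\mathcal G*(\rho'-\rho)\big), \tag{20}$$

where $\varphi=r^{-1}*\mathcal G*\mathcal G*\rho$.

Write $\mathbf r=\mathbf R+\boldsymbol\eta$, with guiding center $\mathbf R$ and $\boldsymbol\eta^2=2n+1$. The isometry preserves $\mathrm{Tr}\,\Gamma e^{i\mathbf q\cdot\mathbf R}$. Hence $|\hat\rho'-\hat\rho|\lesssim q\sqrt{NT}$, and the last term of Eq. (20) is $O(\lambda NT/s^3)$. Expanding $e^{i\mathbf q\cdot\mathbf R}=e^{i\mathbf q\cdot\mathbf r}e^{-i\mathbf q\cdot\boldsymbol\eta}$ to first order in $\boldsymbol\eta$ gives

$$\Big|\int\varphi\,(\rho'-\rho)\Big|\lesssim\Big[T\int(\rho+\rho')|\nabla\varphi|^2\Big]^{1/2}+T\int q^2|\hat\varphi|\,d^2q.$$

The Schwarz inequality gives $\int q^j|\hat\varphi|\lesssim D(\rho)^{1/2}s^{-j-1/2}$ for $j=1,2$, so that $\|\nabla\varphi\|_\infty\lesssim N^{0.27}$. Also $\|\nabla\varphi\|_{L^2}$ and $\|\rho+\rho'\|_{L^2}$ are $O(T^{1/2})$. The right side is therefore $O(TN^{0.135})$. Equation (20) becomes $\langle K\rangle\lesssim N^{0.98}+N^{-0.03}T$, whence $\langle K\rangle\lesssim N^{0.98}$.

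The condition $L=L_0$ implies $\langle M\rangle\le(N+1)\langle K\rangle$. The number of holes $N_h=\mathrm{Tr}\,\Gamma_0(1-\Gamma)$ obeys $N_h^2\le2\langle M\rangle$. Splitting $\Gamma$ into blocks with respect to $\Gamma_0$, we find

$$\int|\rho-\rho_0|\le\mathrm{Tr}|\Gamma-\Gamma_0|\lesssim\sqrt{NN_h}\lesssim N^{3/4}\langle K\rangle^{1/4}. \tag{21}$$

Convexity of $D$ now gives $E\ge\gamma L_0+\lambda D(\rho_0)-C\lambda N^{1.495}$.

Finally, shift the outer $k=\lfloor N^{0.999}\rfloor$ electrons of $\Phi_0$ outward by $k$ orbitals. This raises $L$ by $k^2$ and, by Eq. (4), changes $D$ by

$$\tfrac12\sum_m\delta f_m\big(u_m^{(N+k)}+u_m^{(N-k)}\big)\le-ck^2\Lambda/\sqrt N.$$

This determinant cannot lie below $E$, and $k^2/\sqrt N\gg N^{1.495}$. Thus $\lambda\Lambda/\sqrt N\lesssim\gamma$. Together with $N\gamma\lesssim1+\lambda\sqrt N$, this gives $\lambda\sqrt N\Lambda\lesssim1$. Equation (19) with $k=\lfloor N/\sqrt\Lambda\rfloor$ then gives $N\gamma\le g+o(1)$, which establishes Eq. (8). In turn $\langle K\rangle\lesssim1$, so Eq. (21) shows that a ground state with the MDD quantum numbers also has the compact density $\rho_0$, up to a relative $L^1$ error $O(N^{-1/4})$.

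We can now state the stability criterion.

*There are constants $C$ and $N_0$ such that the following holds for all $N\ge N_0$ and all $\omega_c\ge0$. The ground state of $H$ is nondegenerate and is the MDD if*

$$\gamma\ge\lambda\alpha_N+C\Delta\quad\text{and}\quad(N-1)\gamma\le\zeta-C\lambda\sqrt N. \tag{22}$$

*Conversely, if some ground state is the MDD, then $\lambda\sqrt N\ln N\le C$ and*

$$\gamma\ge\lambda\alpha_N-C\Delta\quad\text{and}\quad(N-1)\gamma\le\zeta+C\lambda\sqrt N. \tag{23}$$

For the first statement, note that Eqs. (7) and (22) imply Eq. (8), with a constant independent of $C$. Let $\mathcal E_0=\langle\Phi_0|H_{\rm eff}|\Phi_0\rangle\ge\mathcal E(N)$, and let $C'$ denote constants independent of $C$. On polarized states with $M\ge1$, Eq. (13) gives

$$H_{\rm eff}-\mathcal E_0\ge(\gamma-\lambda\alpha_N-C'\Delta)M\ge(C-C')\Delta.$$

For $N_\downarrow\ge1$, drop the orbital and Coulomb energies of the down electrons, which are nonnegative. With $\varepsilon_m=\gamma m+\lambda u_m$, Eqs. (5) and (13) give

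$$H_{\rm eff}-\mathcal E_0\ge(\zeta-\varepsilon_{N-1}-C'\lambda^2\Lambda^2)N_\downarrow+\sum_m(\varepsilon_m-\varepsilon_{N-1})\delta f_m-\frac{C'\lambda M}{\sqrt N}.$$

By Eqs. (4) and (7),

$$\varepsilon_{m+1}-\varepsilon_m\ge\frac{\lambda}{\pi\sqrt{2N}}\Big[\min\big\{\ln(1+|\sqrt m-\sqrt N|),\tfrac12\Lambda\big\}-C'\Big].$$

The total coefficient of $d_m^\dagger d_m$ in the last two terms of the lower bound is therefore positive except for $O(\sqrt N)$ orbitals, where it is at least $-C'\lambda$. Hence

$$H_{\rm eff}-\mathcal E_0\ge[\zeta-(N-1)\gamma-C'\lambda\sqrt N]N_\downarrow\ge(C-C')\lambda\sqrt N.$$

For large $C$, both cases contradict Eq. (18). Thus $e^S$ maps every ground state close to a multiple of $\Phi_0$. This fixes its quantum numbers and excludes two orthogonal ground states.

For the second statement, we have shown that Eq. (8) holds. Since $\Phi_0$ is the only LLL state with the MDD quantum numbers, Eq. (18) gives $\mathcal E_0\le\mathcal E(N)+C'\Delta$. Testing $H_{\rm eff}$ with the states that define $\alpha_N$, and using Eq. (13), gives the first inequality of Eq. (23). Moving the electron $(N-1,\uparrow)$ to $(0,\downarrow)$ raises $V$ by at most $u_0\lesssim\sqrt N$ and gives the second. This completes the proof.

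To express the criterion through the magnetic field, take $g>0$ and define

$$\omega_I=\omega_0\sqrt{\frac Ng},\qquad \omega_r=\Big(\frac{\omega_0^2}{\alpha_N}\Big)^{2/3}=\Big(\frac{8\pi^2N\omega_0^4}{\ln^2N}\Big)^{1/3}\Big[1+O\Big(\frac1{\ln N}\Big)\Big]. \tag{24}$$

For $\gamma\lesssim1/N$, Eq. (2) gives $\gamma=\omega_0^2/\omega_c^2$ and $\lambda=\omega_c^{-1/2}$ up to relative errors $O(1/N)$. When also $\lambda\alpha_N\lesssim\gamma$, we have $\lambda\sqrt N\lesssim1/\Lambda$ and $\Delta/(\lambda\alpha_N)\lesssim N^{-1/2}$. Hence the ground state is the MDD throughout

$$(1+C/\ln N)\,\omega_I\le\omega_c\le(1-C/\sqrt N)\,\omega_r, \tag{25}$$

and no ground state is the MDD outside the interval obtained by reversing the signs of both corrections.

The window closes when the two frequencies meet. We have $\omega_r/\omega_I=(\omega_0/\omega_*)^{1/3}$, where

$$\omega_*=\Big(\frac Ng\Big)^{3/2}\alpha_N^2=\frac{\sqrt N\,\ln^2N}{8\pi^2g^{3/2}}\Big[1+O\Big(\frac1{\ln N}\Big)\Big]. \tag{26}$$

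The MDD therefore occurs at some field if $\omega_0\ge(1+C/\ln N)\omega_*$, and at no field if $\omega_0\le(1-C/\ln N)\omega_*$. Equivalently, as $\omega_0\to\infty$, the largest electron number that supports an MDD is

$$N_c=[1+o(1)]\,\frac{4\pi^4g^3\omega_0^2}{\ln^4\omega_0}. \tag{27}$$

For $g=0$ the two conditions in Eq. (23) are incompatible by Eq. (7). Without Zeeman energy, the MDD is thus absent at every field once $N$ is large, however strong the confinement.

These results confirm, for the exact Hamiltonian, the closing of the window predicted in Ref. [7]. They also show that the large effect of mixing found in Refs. [5,7] does not persist as $N$ grows. Wherever a large dot has an MDD, the polarized LLL problem gives $B_r$ to relative accuracy $O(N^{-1/2})$. We have not estimated $N_0$, and the value supplied by the proof is very large. The theorem therefore makes no numerical prediction for the dots of about 30 electrons studied in Ref. [2].

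In conclusion, we have located both ends of the MDD window of a large parabolic dot without truncating the Landau levels or assuming a form for the wave function. Chirality bounds the change in mixing energy by a small multiple of the excess angular momentum, which fixes the exact ground state quantum numbers. A separate variational argument excludes the MDD at all other fields, and together they give the critical electron number.

---

[1] A. H. MacDonald, S.-R. E. Yang, and M. D. Johnson, Aust. J. Phys. **46**, 345 (1993). The center-of-mass identity is their Eq. (3.10).

[2] O. Klein *et al.*, Phys. Rev. Lett. **74**, 785 (1995).

[3] T. H. Oosterkamp *et al.*, Phys. Rev. Lett. **82**, 2931 (1999).

[4] C. de C. Chamon and X.-G. Wen, Phys. Rev. B **49**, 8227 (1994).

[5] K.-H. Ahn, J. H. Oh, and K. J. Chang, Phys. Rev. B **52**, 13757 (1995).

[6] A. D. Güçlü and C. J. Umrigar, Phys. Rev. B **72**, 045309 (2005).

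[7] M. Ferconi and G. Vignale, Phys. Rev. B **56**, 12108 (1997).

[8] S. M. Reimann, M. Koskinen, M. Manninen, and B. R. Mottelson, Phys. Rev. Lett. **83**, 3270 (1999).

[9] E. H. Lieb, J. P. Solovej, and J. Yngvason, Phys. Rev. B **51**, 10646 (1995).

[10] A. Cappelli, C. A. Trugenberger, and G. R. Zemba, Nucl. Phys. B **396**, 465 (1993).

[11] W. Bishara and C. Nayak, Phys. Rev. B **80**, 121302 (2009); I. Sodemann and A. H. MacDonald, Phys. Rev. B **87**, 245425 (2013).

[12] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[15] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011).

[16] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge University Press, 2010), Chap. 4.

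[17] E. H. Lieb, Phys. Rev. Lett. **46**, 457 (1981).
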